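\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{SmoothingTheorem}{Smoothing Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vX}{\mathcal{X}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{\Sigma}}

\title{A Short Proof of the Smoothing Theorem\\
for Vector Fields Regularized by Convolution}
\author{Claude}
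\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi, Panazzolo and da Silva proved that the convolution regularization of a
vector field with jumps along a normal crossings variety becomes smooth after
finitely many blowings-up, which depend only on the variety. We give a short
proof of their theorem. A change of variables shows that the regularization is a
smooth function of the point and of the quotients $z_i/\sqrt{z_i^2+\eps^2}$,
where the $z_i$ are local equations of the variety. These quotients are
homogeneous of degree zero, so the same description holds after each blowing-up.
The argument also covers Schwartz kernels, and hence the heat equation.
\end{abstract}

\section{Introduction}

Let $M\subset\R^n$ be open and let $\Sigma\subset M$ be a smooth normal crossings
variety, so that $\Sigma$ looks locally like a union of coordinate hyperplanes.
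A vector field $X$ on $M\setminus\Sigma$ is called \emph{piecewise smooth} if, on
each connected component of $M\setminus\Sigma$, it agrees with some smooth vector
field of $M$. We write $X\in\mathfrak{X}^\infty(M,\Sigma)$. The model case is
$\Sigma=\{x_1=0\}$ and
\[
X=\frac{1+\sgn x_1}{2}\,X_+ +\frac{1-\sgn x_1}{2}\,X_- ,
\qquad X_\pm \text{ smooth}.
\]

Filippov \cite{F} gave rules for continuing the orbits of such a field when they
reach $\Sigma$. Sotomayor and Teixeira \cite{ST} proposed instead to replace
$\sgn x_1$ by a smooth step of width $\eps$. Buzzi, da Silva and Teixeira
\cite{BST} turned the resulting family into a singular perturbation problem by
blowing up, and Panazzolo and da Silva \cite{PS} showed that it lifts to a smooth
foliation whenever $\Sigma$ is a smooth hypersurface.

To treat arbitrary normal crossings, Buzzi, Panazzolo and da Silva \cite{BPS}
regularize by convolution. A \emph{mollifier} is a function
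$m\in C_c^\infty(\R^n)$ with $m\ge0$ and $\int m=1$. For a piecewise smooth
function $f$, put
\begin{equation}\label{eq-reg}
f^\reg(x,\eps)=\frac1{\eps^{n}}\int f(x')\,m\Big(\frac{x-x'}{\eps}\Big)\,dx'
\quad(\eps>0),\qquad f^\reg(x,0)=f(x).
\end{equation}
If $X=\sum_j f_j\,\partial_{x_j}$, put $X^\reg=\sum_j f_j^\reg\,\partial_{x_j}$.
This vector field lives on $N=M\times(\R_{\ge0},0)$, the germ of
$M\times\R_{\ge0}$ along $M=M\times\{0\}$, and it is tangent to the fibers of
$\pi(x,\eps)=\eps$. The following is the main result of \cite{BPS}. Its terms are
recalled in subsections \ref{ss-spaces}, \ref{ss-blowup} and \ref{ss-foliations}.

\begin{SmoothingTheorem}
The pair $(M,\Sigma)$ determines a sequence of $\nu\le n$ blowings-up
\[
(N,M,\Sigma,\pi)=(N_0,M_0,\Sigma_0,\pi_0)\xleftarrow{\;\varphi_1\;}\cdots
\xleftarrow{\;\varphi_\nu\;}(N_\nu,M_\nu,\Sigma_\nu,\pi_\nu)
\]
with the following properties.
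\begin{itemize}
\item The center of $\varphi_{k+1}$ lies in $\Sigma_k$.
\item For every $X\in\mathfrak{X}^\infty(M,\Sigma)$ and every mollifier $m$, there
are piecewise $1$-foliations
$\vF_k\in\mathfrak{F}^\infty(N_k,M_k,\Sigma_k,\pi_k)$, $0\le k\le\nu$, such that
$X^\reg$ generates $\vF_0$ and $\vF_k$ is a blowing-up of $\vF_{k-1}$ under
$\varphi_k$.
\item $\Sigma_\nu=\emptyset$. In particular, $\vF_\nu$ is smooth.
\end{itemize}
\end{SmoothingTheorem}

Our proof rests on two observations. First, in coordinates $z$ where
$\Sigma=\{z_1\cdots z_c=0\}$, there is an exact formula
\[
f^\reg=F(\eps,z,\sigma_1,\dots,\sigma_c),\qquad
\sigma_i=\frac{z_i}{\sqrt{z_i^2+\eps^2}},
\]
with $F$ smooth up to and including $\eps=0$ and $\sigma_i=\pm1$. Second, the
radial variable of a blowing-up cancels in each $\sigma_i$. A formula of this kind
therefore survives the blowing-up of the deepest stratum of $\Sigma$, and each such
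blowing-up lowers the maximal number of branches through a point. When no branch
is left, the function is smooth.

\subsection{Related work}

The only earlier proof known to us is that of \cite[Sections 4 and 5.5]{BPS}. It
covers each blowing-up by phase and family charts, computes the compositions of
these charts, and compares in them the regularization of $f$ with regularizations
of auxiliary functions having fewer jumps. Its induction hypothesis records, for
every chart, the ordered list of directions chosen so far. In the proof below the
convolution integral is examined once, before any blowing-up, and the induction
keeps no record of the previous steps. No auxiliary functions or compositions of
charts are needed, and no result of \cite{BPS} is used.

The definitions and the choice of centers come from \cite{BPS}, and we obtain the
same spaces and the same foliations. Two ingredients of Lemma \ref{lem-formula}
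also appear there: the kernel depending on the base point that arises in curved
coordinates (subsection 3.2), and the orthant integrals that give the leading term
on an exceptional divisor (subsection 5.5).

Vector fields depending nonlinearly on a smoothed sign are studied by Novaes and
Jeffrey \cite{NJ}. Lemma \ref{lem-formula} says that convolution locally produces a
family of this type, with several signs and with smooth dependence on $\eps$.
Polar coordinates in $(x_1,\eps)$ are classical for one hypersurface
\cite{BST,PS}, and the resolution of homogeneous quotients by blowing up is a basic
device of analysis on manifolds with corners \cite{Mel,Gr}. What we add is the
exact formula and its use as the induction hypothesis.

\subsection{Overview of the paper}

Section \ref{s-example} shows the mechanism on the planar cross. Section
\ref{s-reg} proves the formula for $f^\reg$, and Section \ref{s-smoothing} proves
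that it survives a blowing-up. The Smoothing Theorem is deduced in Section
\ref{s-vf}. Section \ref{s-further}, which is not needed for the theorem, gives
the extension to rapidly decreasing kernels anticipated in
\cite[subsection 1.1]{BPS}.

\section{An example in dimension $n=2$}\label{s-example}

Let $\Sigma=\{x_1x_2=0\}$ and let $f$ be the characteristic function of the first
quadrant. Then
\[
f^\reg(x,\eps)=\int_{-\infty}^{x_1/\eps}\!\int_{-\infty}^{x_2/\eps}
m(t_1,t_2)\,dt_2\,dt_1 .
\]
Since $x_i/\eps=\sigma_i/\sqrt{1-\sigma_i^2}$ and $m$ has compact support, this is
a smooth function of $(\sigma_1,\sigma_2)\in[-1,1]^2$. Blow up the origin by
setting $(\eps,x_1,x_2)=r(\omega_0,\omega_1,\omega_2)$ with $|\omega|=1$. We get
$\sigma_i=\omega_i/\sqrt{\omega_i^2+\omega_0^2}$, which is singular only on
$\{\omega_0=\omega_i=0\}$. These sets, for $i=1,2$, are disjoint. In polar
coordinates around them, $\sigma_i$ is the cosine of the polar angle. Thus
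$f^\reg$ is smooth after a second blowing-up.

\section{Regularization by convolution}\label{s-reg}

\subsection{Piecewise smooth spaces and tame functions}\label{ss-spaces}

A \emph{piecewise smooth regularized space}, or \emph{regularized space} for
short, is a triple $(N,M,\Sigma)$. Here $N$ is an $(n+1)$-dimensional manifold with
corners, $M$ is a boundary hypersurface of $N$, possibly disconnected, and $\Sigma$
is a finite union of closed smooth hypersurfaces of $M$, its \emph{components}.
Every $p\in M$ must be the origin of an \emph{adapted chart}
$(U;\rho,z_1,\dots,z_n)$, in which
\[
M\cap U=\{\rho=0\},\qquad \Sigma\cap U=\{\rho=z_1\cdots z_c=0\},
\]
and each component meeting $U$ is one of the sets $\{\rho=z_i=0\}$, $i\le c$. The
coordinate $\rho$ ranges in $\R_{\ge0}$, the coordinates $z_1,\dots,z_c$ in $\R$,
and each remaining one in $\R$ or $\R_{\ge0}$. The case $c=0$ means
$\Sigma\cap U=\emptyset$. The number $\comp(p)=c$ of branches through $p$ does not
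depend on the chart. We call $d=\max\comp\le n$ the \emph{depth} of the space. It
is zero exactly when $\Sigma$ is empty.

The space $C^\infty(M,\Sigma)$ consists of the functions on $M\setminus\Sigma$
that agree, on each connected component, with some element of $C^\infty(M)$. The
space $C^\infty(N,M,\Sigma)$ consists of the smooth functions on
$N\setminus\Sigma$ whose restriction to $M\setminus\Sigma$ lies in
$C^\infty(M,\Sigma)$.

The \emph{smoothed signs} of an adapted chart are the functions
\[
\sigma_i=\frac{z_i}{\sqrt{z_i^2+\rho^2}}\in[-1,1],\qquad i=1,\dots,c .
\]
They are smooth on $U\setminus\Sigma$, and $\sigma_i=\sgn z_i$ where $\rho=0$.

\begin{Definition}\label{def-tame}
A function $f\in C^\infty(N,M,\Sigma)$ is \emph{tame} if every $p\in M$ is the
origin of some adapted chart in which
\begin{equation}\label{eq-tame}
f=F(\rho,z,\sigma_1,\dots,\sigma_c)\quad\text{on }U\setminus\Sigma,
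\qquad\text{with }F\in C^\infty(U\times[-1,1]^c).
\end{equation}
\end{Definition}

\subsection{Regularization of piecewise smooth functions}

Let $M\subset\R^n$ be open and let $m$ be supported in $\{|t|\le R\}$. Formula
\eqref{eq-reg} makes sense on the open set
$\{R\eps<\operatorname{dist}(x,\R^n\setminus M)\}$, which we take as a
representative of the germ $N$. All our centers lie over $\{\eps=0\}$, so the
choice of representative does not affect the construction.

\begin{Lemma}\label{lem-formula}
For every $f\in C^\infty(M,\Sigma)$, the function $f^\reg$ is tame.
\end{Lemma}

\begin{proof}
As $f$ is locally bounded, $f^\reg$ is smooth for $\eps>0$, and it equals $f$ on
$M$. It remains to prove \eqref{eq-tame} at each $p\in M$. The case $c=0$ then
gives smoothness near $M\setminus\Sigma$.

Let $\psi:B\to M$ be a local parametrization by a ball $B$ centered at $0$, with
$\psi(0)=p$ and $\psi^{-1}(\Sigma)=\{z_1\cdots z_c=0\}$. We use the adapted chart
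$(\eps,z)$. For $z,w\in B$,
\[
\psi(z)-\psi(w)=A(z,w)(z-w),\qquad
A(z,w)=\int_0^1D\psi\big(w+\tau(z-w)\big)\,d\tau .
\]
Since $A(0,0)$ is invertible, we may shrink $B$ so that
$|A(z,w)\,t|\ge\kappa|t|$ for some $\kappa>0$ and all $z,w\in B$, $t\in\R^n$.

Choose $\chi\in C_c^\infty(\psi(B))$ equal to $1$ near $p$. Replacing $f$ by
$\chi f$ does not change $f^\reg$ near $(p,0)$, because $m$ has compact support.
After this replacement, for each $s\in\{\pm1\}^c$, the function $f\circ\psi$ agrees
on the orthant $\{z\in B: s_iz_i>0,\ i\le c\}$ with some $g_s\in C_c^\infty(B)$.
Put $h_s=g_s\,|\det D\psi|$. For $\eps>0$, the substitution $x'=\psi(z-\eps t)$ in
\eqref{eq-reg} gives
\begin{equation}\label{eq-K}
f^\reg(\psi(z),\eps)=\sum_s\int_{\{s_i(z_i/\eps-t_i)>0,\ i\le c\}}
K_s(\eps,z,t)\,dt,
\end{equation}
where
\[
K_s(\eps,z,t)=h_s(z-\eps t)\;m\big(A(z,z-\eps t)\,t\big),
\]
and $K_s=0$ if $z-\eps t\notin B$. Since $h_s$ has compact support in $B$, the
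function $K_s$ is smooth on $\R_{\ge0}\times B\times\R^n$. It vanishes for
$|t|>R/\kappa$.

Now substitute $\lambda_j=t_j/\sqrt{1+t_j^2}$ for $j=1,\dots,n$, and write
$K_s\,dt=L_s\,d\lambda$. The function $L_s(\eps,z,\lambda)$ vanishes for $\lambda$
near the boundary of $[-1,1]^n$, so it is smooth on the closed cube. The
substitution is increasing and sends $z_i/\eps$ to $\sigma_i$. Hence
\eqref{eq-K} equals $F(\eps,z,\sigma)$, where
\[
F(\eps,z,\sigma)=\sum_s\int_{Q_s(\sigma)}L_s(\eps,z,\lambda)\,d\lambda,\qquad
Q_s(\sigma)=\{\lambda\in(-1,1)^n: s_i(\sigma_i-\lambda_i)>0,\ i\le c\}.
\]
The set $Q_s(\sigma)$ is a box whose $i$-th edge, for $i\le c$, is $(-1,\sigma_i)$
or $(\sigma_i,1)$. Parametrizing these edges affinely by $(0,1)$ shows that $F$ is
smooth on $\R_{\ge0}\times B\times[-1,1]^c$.

Finally, let $\eps=0$ and $z_1\cdots z_c\ne0$, so that $\sigma_i=\sgn z_i$. Then
$Q_s(\sigma)$ is the whole cube if $s=\sigma$ and is empty otherwise. Therefore
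\[
F(0,z,\sigma)=g_\sigma(z)\,|\det D\psi(z)|\int m\big(D\psi(z)\,t\big)\,dt
=g_\sigma(z)=f(\psi(z)),
\]
and \eqref{eq-tame} holds on $\{\eps=0\}$ as well.
\end{proof}

\section{Smoothing tame functions by blowings-up}\label{s-smoothing}

\subsection{The blowing-up map}\label{ss-blowup}

We use the standard radial blowing-up; see \cite[Chapter 5]{Mel} or
\cite[Section 2]{AM}. If a closed set $C\subset N$ is locally the common zero set
of some of the coordinates, there are a manifold with corners $\tN$ and a smooth
map $\varphi:\tN\to N$ which, over every such chart, is the passage to polar
coordinates in those variables. The \emph{exceptional divisor}
$D=\varphi^{-1}(C)$ is a boundary hypersurface, and $\varphi$ is a diffeomorphism
from $\tN\setminus D$ onto $N\setminus C$.

Let $(N,M,\Sigma)$ have depth $d\ge1$. We take as center the \emph{deepest stratum}
\[
C=\{p\in M:\comp(p)=d\}\subset\Sigma .
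\]
An adapted chart misses $C$ if $c<d$, and meets it in
$\{\rho=z_1=\dots=z_d=0\}$ if $c=d$. So $C$ is closed and can be blown up. Over any
adapted chart with $c=d$, writing $y=(z_{d+1},\dots,z_n)$, the map $\varphi$ is
\begin{equation}\label{eq-polar}
(r,\omega,y)\longmapsto(\rho,z_1,\dots,z_d,y)
=(r\omega_0,r\omega_1,\dots,r\omega_d,y),
\end{equation}
with $r\ge0$, $\omega\in\mathbb{S}^d$ and $\omega_0\ge0$. The \emph{strict
transforms} $\tM$ and $\tS$ are the closures of $\varphi^{-1}(M\setminus C)$ and
$\varphi^{-1}(\Sigma\setminus C)$. In the variables \eqref{eq-polar},
\begin{equation}\label{eq-strict}
D=\{r=0\},\qquad \tM=\{\omega_0=0\},\qquad
\tS=\{\omega_0=\omega_1\cdots\omega_d=0\}.
\end{equation}

\subsection{The smoothing procedure for functions}

\begin{Proposition}\label{prop-step}
With the above notation:
\begin{enumerate}[\rm(a)]
\item $(\tN,\tM,\tS)$ is a regularized space of depth less than $d$.
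\item If $f$ is tame, then $f\circ\varphi$ extends across $D\setminus\tS$ to a tame
function $\tilde f$ on $(\tN,\tM,\tS)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Off $D$, the map $\varphi$ is a diffeomorphism onto a region where $\comp<d$, and
it transports the adapted charts and the formulas \eqref{eq-tame}. So the local
statements need only be checked along $D$.

(a) Let $q\in\tM\cap D$, and use \eqref{eq-polar} over any adapted chart with
origin $\varphi(q)$. Put $J=\{i\ge1:\omega_i(q)=0\}$. Since $\omega_0(q)=0$ and
$|\omega|=1$, there is $j\ge1$ with $\omega_j(q)\neq0$. Thus $\#J<d$, and the
functions $r$, $y$ and $\omega_i-\omega_i(q)$, $i\ne j$, are coordinates centered
at $q$. By \eqref{eq-strict} they form an adapted chart, in which $\omega_0$ plays
the role of $\rho$ and the $\omega_i$, $i\in J$, that of $z_1,\dots,z_c$. The strict
transform of a component $\{\rho=z_i=0\}$ is $\{\omega_0=\omega_i=0\}$, a smooth
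hypersurface of $\tM$ or the empty set. This proves (a).

(b) Given $p\in C$, take an adapted chart with origin $p$ in which \eqref{eq-tame}
holds. The factor $r$ cancels in each smoothed sign, so that for $r>0$
\begin{equation}\label{eq-cancel}
f\circ\varphi=F\bigg(r\omega,\,y,\,
\frac{\omega_1}{\sqrt{\omega_1^2+\omega_0^2}},\dots,
\frac{\omega_d}{\sqrt{\omega_d^2+\omega_0^2}}\bigg).
\end{equation}
The right-hand side is smooth on $\varphi^{-1}(U)\setminus\tS$, including $r=0$.
These local extensions agree on overlaps, since the complement of $D$ is dense,
and they define $\tilde f$. Near a point $q\in\tM$ over $p$, the quotients in
\eqref{eq-cancel} with $i\in J$ are the smoothed signs of the chart found in (a),
and the others are smooth. So \eqref{eq-cancel} is a formula \eqref{eq-tame} for
$\tilde f$ at $q$.

It remains to see that $\tilde f|_{\tM}\in C^\infty(\tM,\tS)$. Let $\widetilde W$
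be a connected component of $\tM\setminus\tS$. Its interior, as a manifold with
corners, is connected and dense and does not meet $D$. So $\varphi$ maps this
interior into a single component $W$ of $M\setminus\Sigma$. If
$f_W\in C^\infty(M)$ extends $f|_W$, then $f_W\circ\varphi\in C^\infty(\tM)$ agrees
with $\tilde f$ on $\widetilde W$ by continuity.
\end{proof}

Start from $(N_0,M_0,\Sigma_0)=(N,M,\Sigma)$ and blow up the deepest stratum as
long as the discontinuity locus is nonempty. By (a), this gives blowings-up
$\varphi_1,\dots,\varphi_\nu$, with $\nu\le n$, and regularized spaces
$(N_k,M_k,\Sigma_k)$ with $\Sigma_\nu=\emptyset$. Put
$\Phi_k=\varphi_1\circ\dots\circ\varphi_k$. Lemma \ref{lem-formula} and (b) give
the scalar form of the theorem.

\begin{Theorem}\label{thm-functions}
For every $f\in C^\infty(M,\Sigma)$, every mollifier and every $k\le\nu$, the
function $f^\reg\circ\Phi_k$ extends uniquely to a tame element of
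$C^\infty(N_k,M_k,\Sigma_k)$. In particular, $f^\reg\circ\Phi_\nu$ extends to a
smooth function on $N_\nu$.
\end{Theorem}

\section{Piecewise smooth vector fields}\label{s-vf}

\subsection{Piecewise $1$-foliations and their blowings-up}\label{ss-foliations}

A regularized space is \emph{fibered} by a smooth function $\pi:N\to\R_{\ge0}$ if
$\pi^{-1}(0)=\partial N$ and $\pi$ is a submersion in the interior. A blowing-up
with center in $\Sigma$ is a diffeomorphism between the interiors, so the new space
is fibered by $\pi\circ\varphi$.

Let $\mathfrak{X}^\infty(N,M,\Sigma,\pi)$ be the space of vector fields on
$N\setminus\Sigma$ that are tangent to the fibers of $\pi$ and whose components are
locally of class $C^\infty(N,M,\Sigma)$. A \emph{piecewise $1$-foliation} is given
by vector fields of this class on the sets of an open cover of $N$, its \emph{local
generators}, which differ on overlaps by positive smooth factors. These foliations
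form the set $\mathfrak{F}^\infty(N,M,\Sigma,\pi)$.

Let $r$ now denote any defining function of $D$, that is, a smooth function
$r\ge0$ vanishing exactly on $D$, with $dr\neq0$ there. Global ones exist by a
partition of unity, and any two differ by a positive smooth factor. A foliation
$\widetilde\vF$ on $\tN$ is a \emph{blowing-up} of $\vF$ if it is generated by the
extensions of the fields $r\,\varphi^*Y$, where $Y$ runs over the local generators
of $\vF$.\footnote{This is the rule applied in \cite[subsections 5.4 and
5.5]{BPS}. In subsection 5.3 of that paper the factor is written as a division by
$r$, but multiplication must be meant, since $\varphi^*Y$ generally has a pole
along $D$. The formal definition there does not require the generators to be
nonzero on $D$, which would fail for $X=0$.} In particular, $\varphi$ identifies
the two foliations away from $D$.

\begin{Lemma}\label{lem-lift}
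If $V$ is a smooth vector field on $N$, then $r\,\varphi^*V$ extends to a smooth
vector field on $\tN$.
\end{Lemma}

\begin{proof}
It suffices to treat the coordinate fields in \eqref{eq-polar}, with $r$ the radial
variable. The fields $\partial_{y_j}$ lift to themselves. Writing $z_0=\rho$, we
have for $0\le i\le d$
\[
r\,\varphi^*\partial_{z_i}=r\omega_i\,\partial_r
+\sum_{j=0}^d(\delta_{ij}-\omega_i\omega_j)\,\partial_{\omega_j},
\]
and the sum is a smooth vector field on the sphere.
\end{proof}

\subsection{Proof of the Smoothing Theorem}

Take the blowings-up of Section \ref{s-smoothing} and put $\pi_k=\pi\circ\Phi_k$.
They depend only on $(M,\Sigma)$ and have the first and third properties of the
statement. Let $r_k$ be a global defining function of the exceptional divisor of
$\varphi_k$. By Lemma \ref{lem-lift}, the formulas
\[
V_{0,j}=\partial_{x_j},\qquad V_{k,j}=r_k\,\varphi_k^*V_{k-1,j}
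\qquad(j=1,\dots,n)
\]
define smooth vector fields on $N_k$. They satisfy $V_{k,j}\,\pi_k=0$, by induction
and continuity. Given $X=\sum_jf_j\,\partial_{x_j}$ and a mollifier $m$, set
\[
\vX_k=\sum_{j=1}^n\big(f_j^\reg\circ\Phi_k\big)\,V_{k,j}.
\]
By Theorem \ref{thm-functions}, $\vX_k$ belongs to
$\mathfrak{X}^\infty(N_k,M_k,\Sigma_k,\pi_k)$. Let $\vF_k$ be the foliation it
generates. We have $\vX_0=X^\reg$, and $\vX_k$ extends
$r_k\,\varphi_k^*\vX_{k-1}$. Hence $\vF_k$ is a blowing-up of $\vF_{k-1}$ under
$\varphi_k$. \qed

\section{A further application: rapidly decreasing kernels}\label{s-further}

After Lemma \ref{lem-formula}, the proof used only that the functions $f_j^\reg$
are tame. It therefore applies to any kernel for which the lemma holds.

\begin{Proposition}\label{prop-schwartz}
Let $m$ be a Schwartz function with $\int m=1$. Let $f\in C^\infty(M,\Sigma)$
satisfy $\int_M|f(x)|\,(1+|x|)^{-\ell}\,dx<\infty$ for some $\ell$, and define
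$f^\reg$ by \eqref{eq-reg}, integrating over $M$. Then $f^\reg$ is tame.
Consequently, Theorem \ref{thm-functions} and the Smoothing Theorem hold for such
kernels, with the same blowings-up, when $f$ or the components of $X$ satisfy this
growth condition.
\end{Proposition}

\begin{proof}
Smoothness for $\eps>0$ follows by differentiating under the integral. The rest of
the proof of Lemma \ref{lem-formula} used the compact support of $m$ twice.

The first use was to discard $(1-\chi)f$. There is $\delta>0$ such that
$|x-x'|\ge\delta(1+|x'|)$ for $x$ near $p$ and $x'\in\supp(1-\chi)$. Each
derivative of $\eps^{-n}m((x-x')/\eps)$ in $(x,\eps)$ has the form
$\eps^{-a}\,\tilde m((x-x')/\eps)$ with $\tilde m$ Schwartz, so it is
$O\big(\eps^{b-a}(1+|x'|)^{-b}\big)$ for every $b$. Thus, near $p$, the
contribution of $(1-\chi)f$ tends uniformly to zero with all its derivatives as
$\eps\to0$. It is therefore smooth up to $\eps=0$, where it vanishes, and it can be
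added to $F$.

The second use was the smoothness of $L_s$ on the closed cube. Shrink $B$ so that
$\psi$ is smooth near $\overline B$, and let $\eps\le1$. Each derivative of $K_s$
is bounded by a finite sum of terms
$\mathrm{const}\cdot(1+|t|)^a\,|(\partial^\beta m)(At)|$. Since
$|At|\ge\kappa|t|$, it decays faster than any power of $|t|$, uniformly in
$(\eps,z)$. The derivatives of $t$ with respect to $\lambda$ grow at most
polynomially in $|t|$, because $1-\lambda_j^2=(1+t_j^2)^{-1}$. Hence all
derivatives of $L_s$ tend uniformly to zero at the boundary of the cube, and $L_s$
extends smoothly by zero.
\end{proof}

Taking for $m$ the normalized multiple of $e^{-|x|^2/4}$, we obtain the following.

\begin{Corollary}
Let $f\in C^\infty(\R^n,\Sigma)$ have polynomial growth, and let
$u(\cdot,\tau)=e^{\tau\Delta}f$. Then the function
$(x,\eps)\mapsto u(x,\eps^2)$ lifts to a smooth function on $N_\nu$.
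\end{Corollary}

\begin{thebibliography}{9}

\bibitem{AM} Albin, P. and Melrose, R.B. (2010).
Resolution of smooth group actions, arXiv:1012.5765.

\bibitem{BPS} Buzzi, C.A., Panazzolo, D. and da Silva, P.R. (2026).
Piecewise smooth dynamical systems regularized by convolution, arXiv:2601.00697.

\bibitem{BST} Buzzi, C.A., da Silva, P.R. and Teixeira, M.A. (2006).
A singular approach to discontinuous vector fields on the plane,
\textit{J. Differential Equations} \textbf{231}, 633--655.

\bibitem{F} Filippov, A.F. (1988).
\textit{Differential Equations with Discontinuous Righthand Sides},
Kluwer, Dordrecht.

\bibitem{Gr} Grieser, D. (2016).
Scales, blow-up and quasimode constructions, arXiv:1607.04171.

\bibitem{Mel} Melrose, R.B.
\textit{Differential Analysis on Manifolds with Corners},
\url{https://math.mit.edu/~rbm/book.html}.

\bibitem{NJ} Novaes, D.D. and Jeffrey, M.R. (2015).
Regularization of hidden dynamics in piecewise smooth flows,
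\textit{J. Differential Equations} \textbf{259}, 4615--4633.

\bibitem{PS} Panazzolo, D. and da Silva, P.R. (2017).
Regularization of discontinuous foliations: blowing up and sliding conditions via
Fenichel theory, \textit{J. Differential Equations} \textbf{263}, 8362--8390.

\bibitem{ST} Sotomayor, J. and Teixeira, M.A. (1996).
Regularization of discontinuous vector fields,
\textit{International Conference on Differential Equations}, Lisboa, Equadiff 95,
207--223.

\end{thebibliography}
\end{document}
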